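\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Clusters of small sound-soft holes imitate every lossless reciprocal scatterer: design, cloaking and the limits of the equivalent mass density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which acoustic responses can be produced in $\R^3$ by clusters of identical small sound-soft balls. At any finite set of frequencies the only restrictions are unitarity and reciprocity: the scattering matrices of such clusters are dense, in trace norm, among all unitary reciprocal ones. The cluster can be placed around an arbitrary object, in a spherical shell whose thickness depends only on the frequencies. Thus holes alone can imitate any mass density and wave speed and can cloak any object from all directions, also for narrow-band pulses in the time domain. At one wavenumber $k$, the least visibility of a sound-soft ball coated by a shell of radius $R$ and thickness $\tau$ is $e^{-\Theta}$, with $\Theta$ comparable to $kR\sqrt{k\tau}\log(k\tau)$. In the opposite direction, on a set of frequencies of positive measure, no sequence of sound-soft obstacles of any size can approximate a visible acoustic medium or hide a sound-soft body.
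\end{abstract}

\section{Introduction}

We consider acoustic waves in $\R^3$ scattered by a given object together with a cluster of small sound-soft holes, and we ask how far the scattered wave can be prescribed by the choice of the holes. A \emph{cluster} is a union $D$ of $M$ disjoint closed balls of a common radius $\varepsilon$, with minimum mutual distance $d$. An \emph{object} $\mathcal O=(K,\rho,n)$ consists of a sound-soft obstacle $K$ (compact, smooth, with connected complement, possibly empty), a Lipschitz mass density $\rho$ and a bounded measurable compressibility $n$. Both functions are bounded below by positive constants. We say that $\mathcal O$ lies in a closed ball if this ball contains $K$ and $\rho=n=1$ outside it. Every object is assumed to lie in some ball, and the holes are placed outside that ball. The total field satisfies
\begin{equation}\label{wave}
n\,u_{tt}-\nabla\cdot(\rho^{-1}\nabla u)=0\quad\text{in }\R^3\setminus(K\cup D),\qquad u=0\quad\text{on }K\cup D .
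\end{equation}

The scattering process is encoded in one operator for each frequency $k>0$. Let $\{Y_\nu\}$ be a real orthonormal basis of spherical harmonics in $\mathcal Y=L^2(\mathbb S^2)$. We write $\ell$ for the degree of $Y_\nu$ and $\mathcal Y_L$ for the span of the harmonics of degree at most $L$. Let $j_\ell$ and $h_\ell=h_\ell^{(1)}$ be the spherical Bessel and Hankel functions. For $\alpha\in\mathcal Y$, the incident field $2\sum_\nu\alpha_\nu j_\ell(k|x|)Y_\nu(\hat x)$ generates a solution $u(x)e^{-\ii kt}$ of \eqref{wave} with outgoing scattered part. Outside the scatterer its coefficients are
\begin{equation}\label{partial}
u_\nu(r)=\alpha_\nu\,\overline{h_\ell(kr)}+\beta_\nu\,h_\ell(kr).
\end{equation}
The \emph{scattering matrix} is defined by $\beta=S_{\mathcal O,D}(k)\alpha$, and we omit $\mathcal O$ or $D$ when it is absent. It is the matrix of $I+\frac{\ii k}{2\pi}F$ in the basis $\ii^{-\ell}Y_\nu$, where $F$ is the far field operator. Conservation of energy and reciprocity \cite{CK} place it in the set
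\[
\mathfrak S=\{S:\ S\text{ is unitary},\ S^T=S,\ \|S-I\|_1<\infty\},
\]
where $\|\cdot\|_1$ is the trace norm. The scatterer is invisible at the frequency $k$ if $S(k)=I$.

The effective medium theory of such clusters is classical. If $M\asymp\varepsilon^{-1}$ and $d\asymp\varepsilon^{1/3}$, the holes act as a potential $V\ge0$, the density of their capacitance \cite{MK,CiM,ACKS}. Dal Maso and Mosco \cite{DMM} showed that arbitrary Dirichlet holes produce nothing beyond nonnegative measure-valued potentials. Sini, Wang and Yao \cite{SWY} studied this limit in the time domain; see \cite{KS1,KS2} for later time-domain models. They proposed two applications: to generate a prescribed mass density, subject to a subharmonicity condition, and to cloak a zero order term of the opposite sign by cancelling it.

Since $V\ge0$, holes can only lower the refractive index, and one might expect their use in design to be very limited. The known constructions either use other materials or control only part of the response. Ramm \cite{Ramm} approximates one far field pattern, for one incident direction, using complex potentials. Approximate cloaks obtained by change of variables need anisotropic or high-contrast layers, or potentials of both signs \cite{KOVW,NV,GKLU}. The constructions of \cite{BCN,CN,CHN} concern finitely many directions or the propagating modes of a waveguide. As far as we know, the set of responses attainable by sound-soft obstacles has not been characterized, and it was not known whether a sound-soft body can be nearly hidden from all directions by adding sound-soft material.

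Our first theorem answers both questions.

\begin{theorem}\label{T1}
Let $0<k_1<\dots<k_N$. There is $\tau>0$, depending only on these numbers, with the following property. Let $\mathcal O$ be any object, let $S_1,\dots,S_N\in\mathfrak S$ and let $\eta>0$. For every sufficiently large $R$ there is a cluster $D\subset\{R-\tau<|x|<R\}$ such that
\[
\|S_{\mathcal O,D}(k_i)-S_i\|_1<\eta,\qquad i=1,\dots,N.
\]
The radius $\varepsilon$ can be any sufficiently small number, with $M\asymp\varepsilon^{-1}$ and $d\asymp\varepsilon^{1/3}$ as $\varepsilon\to0$.
\end{theorem}

Thus the closure of the set of attainable $N$-tuples of scattering matrices is exactly $\mathfrak S^N$. The choice $S_i=I$ gives a cloak. In the time domain we obtain the following.

\begin{cor}\label{C1}
Let $\mathcal O$ and $\mathcal O'$ be objects, and let $k_1,\dots,k_N$ and $\eta$ be as above. There are a cluster $D$ around $\mathcal O$ and a number $\delta>0$ such that the following holds. If an incident wave of energy $\mathcal E$ has all its frequencies within $\delta$ of $\{\pm k_1,\dots,\pm k_N\}$, then the difference between the outgoing waves produced by $(\mathcal O,D)$ and by $\mathcal O'$ has energy at most $\eta^2\mathcal E$.
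\end{cor}

Here $\mathcal O'$ may be empty space, or a medium with any mass density and wave speed. The next theorem determines how well a coating of given size can cloak.

\begin{theorem}\label{T2}
There are absolute constants $c,C,y_0>0$ such that the following holds. Let $y_0\le k\tau\le kR/2$, and set $\Theta=kR\sqrt{k\tau}\,\log(k\tau)$.
\begin{enumerate}
\item[(i)] For every object lying in $\overline{B_{R-\tau}}$ there is a cluster $D\subset\{R-\tau<|x|<R\}$ with $\|S_{\mathcal O,D}(k)-I\|_1\le e^{-c\Theta}$.
\item[(ii)] If $\mathcal O$ is the sound-soft ball $\overline{B_{R-\tau}}$, every cluster in this shell satisfies $\|S_{\mathcal O,D}(k)-I\|\ge e^{-C\Theta}$ in operator norm.
\end{enumerate}
\end{theorem}

In particular, a coating whose thickness is a fixed number of wavelengths makes the visibility exponentially small in $kR$. Finally, the finite set of frequencies cannot be replaced by a band, however large the cluster may be.

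\begin{theorem}\label{T3}
Let $E\subset(0,\infty)$ have positive Lebesgue measure and let $\mathcal O$ be an object with $K=\emptyset$. Let $D_j$ be smooth compact sound-soft obstacles with connected complements, with no restriction on their size or number of components. If $\|S_{D_j}(k)-S_{\mathcal O}(k)\|_1\to0$ for every $k\in E$, then the capacitance of $D_j$ tends to zero and $S_{\mathcal O}(k)=I$ for all $k>0$.
\end{theorem}

We add three comments.
\begin{enumerate}
\item Capacitance increases with the set. Taking for $\mathcal O$ empty space, Theorem \ref{T3} shows that a sound-soft body cannot be cloaked by holes on any band.
\item Theorem \ref{T3} also shows that the reformulation of the effective medium as a mass density in \cite[Corollary 1.3]{SWY} cannot hold for the scattering matrices on a band. The function $p$ used there is extended by $1$ outside a domain. Its normal derivative then jumps, which adds a surface term to the transformed equation. The effective equation with the zero order term is not affected.
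\item We obtain no useful bound on $\varepsilon$ or on the bandwidth $\delta$, and the constants in Theorem \ref{T2} do not match. Infinite sets of frequencies of measure zero are left open.
\end{enumerate}

The idea of the construction is to build a sound-soft shell containing many resonant cavities. Thin tubes connect the cavities to each other and to the outer sphere, where they end at slightly leaky walls. When the leaks and the detunings are scaled correctly, the sphere carries an arbitrary symmetric nonlocal boundary condition of finite rank. A shell has room for about $k^3R^2\tau$ cavities, while only about $(kR)^2$ partial waves interact appreciably with it.

Several ideas come from elsewhere. The realization of a matrix by a complete graph of thin tubes goes back to Colin de Verdi\`ere \cite{CdV}; see \cite{CES,MS} for related realization theorems. Formula \eqref{MW} below is of Mahaux--Weidenm\"uller type \cite{MW}. Miller proposed an active cloak with nonlocally coupled surface sources \cite{Mi1} and related thickness to a count of channels \cite{Mi2}. The proof of Theorem \ref{T2}(ii) uses monotonicity up to finitely many dimensions, as in \cite{HPS,AG}. The use of Herglotz functions to limit broadband behavior follows \cite{BLG,CM}.

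Section \ref{S2} shows that holes can replace nonnegative potentials and leaky walls. Section \ref{S3} constructs the coating and proves Theorem \ref{T1} and Corollary \ref{C1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}.

\section{Proof of Theorem \ref{T1}: from leaky walls to holes}\label{S2}

Throughout Sections \ref{S2}--\ref{S4}, $\mathcal A=\{R-\tau<|x|<R\}$, $\Gamma=\partial B_R$, and the object lies in $\overline{B_{R-\tau}}$. Functions on a sphere are identified with elements of $\mathcal Y$.

We begin with some facts about partial waves. For fixed $k$, define the diagonal operators
\[
H_r=\diag\big(h_\ell(kr)\big),\qquad \Lambda_r=\diag\Big(\frac{k\,h_\ell'(kr)}{h_\ell(kr)}\Big),\qquad S^0_r=-\overline{H_r}\,H_r^{-1}.
\]
The last one is the scattering matrix of the sound-soft ball $\overline{B_r}$. The Wronskian identity $\overline{h_\ell}h_\ell'-\overline{h_\ell'}h_\ell=2\ii/x^2$ turns \eqref{partial} into
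\begin{equation}\label{io}
\beta=S_r^0\alpha+H_r^{-1}u(r),\qquad \partial_ru(r)=\Lambda_ru(r)-\frac{2\ii}{kr^2}H_r^{-1}\alpha .
\end{equation}
By \cite[\S10.49]{DLMF}, $x|h_\ell(x)|\le\sum_{p=0}^\ell\frac{(\ell+p)!}{p!(\ell-p)!}(2x)^{-p}$, and $x^2|h_\ell(x)|^2$ is a polynomial in $x^{-2}$ with positive coefficients and top term $((2\ell-1)!!)^2x^{-2\ell}$. Hence
\begin{equation}\label{hankel}
\Big(\frac{\ell}{ex}\Big)^\ell\le x|h_\ell(x)|\le\Big(1+\frac\ell x\Big)^\ell,\qquad \Re\Lambda_r\le-\frac1r,\qquad \Im\Lambda_r=\frac{|H_r|^{-2}}{kr^2}.
\end{equation}
The Wronskian also gives $S^0_r=\diag(e^{-2\ii\vartheta_\ell(kr)})$, where $\vartheta_\ell(x)=\int_0^x t^{-2}|h_\ell(t)|^{-2}dt$. From \eqref{hankel},
\begin{equation}\label{phase}
\frac x2\Big(\frac{x}{3\ell}\Big)^{2\ell}\le\vartheta_\ell(x)\le\frac12\Big(\frac{ex}{\ell}\Big)^{2\ell}\qquad\text{for }\ell\ge x.
\end{equation}

Fix $R'>R$. On $\mathcal V=\{u\in H^1(B_{R'}):u=0\text{ on }K\}$ consider the form
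\[
p(u,v)=\int_{B_{R'}}\big(\rho^{-1}\nabla u\cdot\nabla\bar v-k^2n\,u\bar v\big)\,dx-\int_{\partial B_{R'}}(\Lambda_{R'}u)\,\bar v\,ds .
\]
We shall modify $p$ and its domain in $\overline{\mathcal A}$ only. Such a form is called \emph{nondegenerate} if its homogeneous problem has only the zero solution. In that case let $\mathcal Gg$ be the trace on $\partial B_{R'}$ of the solution with right-hand side $v\mapsto\int_{\partial B_{R'}}g\bar v\,ds$. By \eqref{io}, the associated scattering matrix is
\begin{equation}\label{SG}
S=S^0_{R'}-\frac{2\ii}{kR'^2}\,H_{R'}^{-1}\,\mathcal G\,H_{R'}^{-1}.
\end{equation}
The operator $H_{R'}^{-1}$ is Hilbert--Schmidt. So if a bounded sequence of operators $\mathcal G$ converges weakly, the scattering matrices converge in trace norm. All our singular limits will be justified by this remark and the following standard compactness argument.

\begin{lemma}\label{stab}
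Let $\mathcal X$ be a Hilbert space and $\mathcal K$ a compact operator from $\mathcal X$ into a Hilbert space. For $j\in\mathbb N\cup\{\infty\}$ let $X_j\subset\mathcal X$ be a Hilbert space with norm $\|\cdot\|_j\ge\|\cdot\|_{\mathcal X}$, and let $p_j$ be a bounded sesquilinear form on $X_j$ satisfying
\begin{equation}\label{garding}
\Re p_j(u,u)\ge c\|u\|_j^2-C\|\mathcal Ku\|^2
\end{equation}
uniformly in $j$. Call a sequence or subsequence $u_j\in X_j$ admissible with limit $u$ if $\|u_j\|_j$ is bounded and $u_j\rightharpoonup u$ in $\mathcal X$. Assume that $p_\infty$ is nondegenerate and that:
\begin{enumerate}
\item[(a)] all such limits belong to $X_\infty$;
\item[(b)] every $v$ in a dense subset of $X_\infty$ is the limit of an admissible sequence $v_j$ such that $p_j(u_j,v_j)\to p_\infty(u,v)$ whenever $u_j$ is admissible with limit $u$.
\end{enumerate}
Then for large $j$ and every bounded antilinear functional $f$ on $\mathcal X$, the problem $p_j(u_j,\cdot)=f$ has a unique solution. Moreover $\|u_j\|_j\le C\|f\|$ and $u_j\rightharpoonup u_\infty$.
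\end{lemma}

{\bf Proof.} By \eqref{garding}, the Fredholm alternative holds for each $p_j$. If uniqueness or the bound fails, then along a subsequence $p_j(u_j,\cdot)=f_j$ with $\|u_j\|_j=1$, $\|f_j\|\to0$ and $u_j\rightharpoonup u$. By (a) and (b), $p_\infty(u,\cdot)=0$, so $u=0$. Then $\mathcal Ku_j\to0$, which contradicts \eqref{garding}. The same passage to the limit identifies the weak limit for fixed $f$. \hfill$\Box$

\medskip
A \emph{wall structure} in $\mathcal A$ consists of an open set $\mathcal S\subset\mathcal A$ (the solid part), a finite union $\Sigma$ of boundaries of smooth open subsets of $\mathcal A$ (the walls), a bounded function $\sigma\ge0$ on $\Sigma$ (the permeability), and a bounded potential $V\ge0$ vanishing outside $\mathcal A$. Its form is
\begin{equation}\label{wall}
p(u,v)+\int Vu\bar v\,dx+\int_\Sigma\frac{u\bar v}{\sigma}\,ds .
\end{equation}
The domain consists of those $u\in\mathcal V$ with $u=0$ a.e.\ in $\mathcal S$ and $\int_\Sigma|u|^2/\sigma\,ds<\infty$. In particular, the trace of $u$ vanishes where $\sigma=0$.

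\begin{lemma}\label{holes}
Suppose that a wall structure is nondegenerate at $k_1,\dots,k_N$, with scattering matrices $S(k_i)$, and let $\eta>0$. For all small $\varepsilon$ there is a cluster $D\subset\mathcal A$ with $M\asymp\varepsilon^{-1}$, $d\asymp\varepsilon^{1/3}$ and $\|S_{\mathcal O,D}(k_i)-S(k_i)\|_1<\eta$ for all $i$.
\end{lemma}

{\bf Proof.} We make three successive approximations, none of which depends on the frequency. Each preserves nondegeneracy and changes the scattering matrices arbitrarily little.

First, replace the constraint in $\mathcal S$ and the wall term by $\int u\bar v\,d\mu_j$, where $\mu_j=j1_{\mathcal S}\,dx+\min(j,1/\sigma)\,ds|_\Sigma$. Apply Lemma \ref{stab} with $\mathcal X=\mathcal V$, with $\mathcal K$ the embedding in $L^2$, and with $\|u\|_j^2=\|u\|_{H^1}^2+\int|u|^2d\mu_j$. Condition (a) follows from Fatou's lemma. In (b) take $v_j=v$. On $\{\sigma>0\}$ the functions $u_j\min(j,1/\sigma)^{1/2}$ converge weakly in $L^2$ to $u\sigma^{-1/2}$, and $v\min(j,1/\sigma)^{1/2}$ converges strongly to $v\sigma^{-1/2}$. This gives (b).

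Second, spread the bounded surface density over layers of thickness $\delta$ on the inner side of each of the smooth boundaries. This changes the form by $O(\delta^{1/2})$ in norm on $H^1\times H^1$, and leaves a bounded nonnegative potential. Approximate that potential in $L^{3/2}$ by a nonzero step function $V=\sum_lV_l1_{Q_l}$, with $V_l>0$ and finitely many disjoint cubes $Q_l\Subset\mathcal A$. By Sobolev's inequality this is again a small change in norm.

Third, we use the construction of \cite{CiM}. Fill $Q_l$ with the cells of a cubic lattice of mesh $d_l=(4\pi\varepsilon/V_l)^{1/3}$, discard the cells not contained in $Q_l$, and put a hole at the center of each remaining cell. Let $\zeta_\varepsilon$ be $0$ on the holes, $1$ outside the balls inscribed in the cells, and harmonic in between. Then $0\le\zeta_\varepsilon\le1$ and $\zeta_\varepsilon\rightharpoonup1$ in $H^1$. If $f$ vanishes on the holes, then $\int\nabla f\cdot\nabla\zeta_\varepsilon=\int f\,d\nu_\varepsilon$. Here $\nu_\varepsilon$ is uniform on each inscribed sphere, with mass
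\[
4\pi\,(1/\varepsilon-2/d_l)^{-1}=V_ld_l^3\,(1+o(1)).
\]
The means of $f$ over a cell and over its inscribed sphere differ by at most $Cd_l^{-1/2}\|\nabla f\|_{L^2(\mathrm{cell})}$. Summing over the cells gives $\int f\,d\nu_\varepsilon=\int Vf\,dx+o(1)\|f\|_{H^1(\cup Q_l)}$. Now let $v\in\mathcal V$ be smooth near $\operatorname{supp}V$, and let $u_\varepsilon\rightharpoonup u$ vanish on the holes. Then, with integrals over $\cup Q_l$,
\[
\int\nabla u_\varepsilon\cdot\nabla(\zeta_\varepsilon\bar v)=\int\zeta_\varepsilon\nabla u_\varepsilon\cdot\nabla\bar v+\int u_\varepsilon\bar v\,d\nu_\varepsilon-\int u_\varepsilon\nabla\bar v\cdot\nabla\zeta_\varepsilon\longrightarrow\int\big(\nabla u\cdot\nabla\bar v+Vu\bar v\big).
\]
This is (b) with $v_\varepsilon=\zeta_\varepsilon v$, and (a) is trivial. \hfill$\Box$

\section{Proof of Theorem \ref{T1}: the resonant coating}\label{S3}

We first study a model boundary condition. Given real functions $w_0,\dots,w_q\in C^\infty(\Gamma)$ and a real symmetric matrix $Z$, we look for $c\in\C^{q+1}$ and a solution $u$ of the Helmholtz equation outside $B_R$, with prescribed incident field and outgoing scattered field, such that
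\begin{equation}\label{model}
u|_\Gamma=\sum_mc_mw_m,\qquad \int_\Gamma w_m\,\partial_ru\,ds=(Zc)_m,\quad m=0,\dots,q.
\end{equation}
The coating will only produce functions $w_m\ge0$ with disjoint supports and matrices $Z$ with negative off-diagonal entries. The next lemma shows that these suffice.

\begin{lemma}\label{modellemma}
Let $U$ be a symmetric unitary matrix on $\mathcal Y_L$, let $q=(L+1)^2$ and let $\eta>0$. There are pairwise disjoint finite sets $P_1,\dots,P_q\subset\Gamma$, avoiding any given finite set, with the following property. For any neighborhoods of $P_1,\dots,P_q$ there are smooth functions $w_1,\dots,w_q\ge0$ supported in these neighborhoods, and a real symmetric $Z$ with negative off-diagonal entries, such that \eqref{model} with $w_0=0$ is uniquely solvable and its scattering matrix satisfies
\[
\big\|S-U\oplus S_R^0|_{\mathcal Y_L^\perp}\big\|_1<\eta .
\]
\end{lemma}

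{\bf Proof.} The index $0$ serves to remove the sign restriction on $Z$. Let $Z_*$ be any real symmetric $q\times q$ matrix and let $\mathbf 1=(1,\dots,1)^T$. For large $t$ the matrix
\[
Z=\begin{pmatrix}-1/t&-\mathbf 1^T\\ -\mathbf 1&Z_*-t\,\mathbf 1\mathbf 1^T\end{pmatrix}
\]
has negative off-diagonal entries. Since $w_0=0$, the equation with $m=0$ reads $c_0=-t(c_1+\dots+c_q)$. The remaining equations become \eqref{model} for $w_1,\dots,w_q$ with the matrix $Z_*$. From now on $c\in\C^q$.

Let $W:\C^q\to\mathcal Y$ have the columns $w_1,\dots,w_q$, and put
\[
J=k^{-1/2}|H_R|^{-1}W,\qquad P=|H_R|H_R^{-1},\qquad A=R^2\,W^T(\Re\Lambda_R)W,\qquad T=A-Z_* .
\]
The matrices $J$ and $T$ are real, $P$ is diagonal and unitary, and $P^2=-S_R^0$. By \eqref{io} and \eqref{hankel}, problem \eqref{model} is equivalent to
\[
(T+\ii J^TJ)c=2\ii k^{-1/2}J^TP\alpha,\qquad \beta=-P^2\alpha+k^{1/2}PJc .
\]
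If $J$ is injective, then $T+\ii J^TJ$ is invertible. So the problem is uniquely solvable and
\begin{equation}\label{MW}
S=-P\big[I-2\ii J(T+\ii J^TJ)^{-1}J^T\big]P .
\end{equation}
For fixed $T$, this expression is continuous in trace norm at every injective $J$. For given $W$, any real symmetric $T$ is obtained by choosing $Z_*$.

Take a basis $w_1^0,\dots,w_q^0$ of $\mathcal Y_L$ consisting of positive functions, for instance small perturbations of $1$. The corresponding $J_0$ maps $\C^q$ bijectively onto $\mathcal Y_L$. Multiplying $U$ by a unimodular number close to $1$, we may assume that $1$ is not an eigenvalue of the symmetric unitary matrix $-P^{-1}UP^{-1}$ on $\mathcal Y_L$. This matrix then equals $(T'-\ii)(T'+\ii)^{-1}$ with $T'$ Hermitian and symmetric, hence real. For $T=J_0^TT'J_0$ and $J=J_0$, formula \eqref{MW} gives exactly $U\oplus S_R^0|_{\mathcal Y_L^\perp}$. We fix this $T$.

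By \eqref{hankel}, $|H_R|^{-1}$ maps weakly convergent sequences of measures on $\Gamma$ to convergent sequences in $\mathcal Y$. Approximate each $w_m^0$ weakly by a positive measure on a finite set $P_m$, with the required disjointness. Then replace the point masses by smooth bumps in the given neighborhoods. The resulting $J$ is as close to $J_0$ as we wish. Finally set $Z_*=A-T$. \hfill$\Box$

\medskip
We can now state the basic realization result.

\begin{theorem}\label{synth}
Let $0<k_1<\dots<k_N$, and suppose that $\mathcal A$ contains $N((L+1)^2+1)$ disjoint closed balls of radius $4/k_1$. Let $U_1,\dots,U_N$ be symmetric unitary matrices on $\mathcal Y_L$ and let $\eta>0$. For all small $\varepsilon$ there is a cluster $D\subset\mathcal A$ with $M\asymp\varepsilon^{-1}$, $d\asymp\varepsilon^{1/3}$ and
\[
\big\|S_{\mathcal O,D}(k_i)-U_i\oplus S_R^0(k_i)|_{\mathcal Y_L^\perp}\big\|_1<\eta,\qquad i=1,\dots,N.
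\]
\end{theorem}

{\bf Proof.} By Lemma \ref{holes} it is enough to find a nondegenerate wall structure satisfying these inequalities. Divide the balls into $N$ families, one for each frequency, and index each family by $m=0,\dots,q$, where $q=(L+1)^2$. Apply Lemma \ref{modellemma} at each frequency, with $\eta/2$, choosing all the sets $P_m$ of all the families disjoint.

\smallskip
\emph{Step 1: the geometry.} Choose $R_1>R-\tau$ so that all the balls lie in $\mathcal A_1=\{R_1<|x|<R\}$ and no $k_i^2$ is a Dirichlet eigenvalue of the object in $B_{R_1}\setminus K$. This is possible because these eigenvalues decrease strictly with $R_1$, by unique continuation. Shrink the balls to a common radius $r_*\in(\pi/k_1,4/k_1)$ such that the Dirichlet eigenvalues $\lambda_p$ of $-\Delta$ satisfy
\begin{equation}\label{generic}
\lambda_p-\lambda_1\ne k_{i'}^2-k_i^2\qquad\text{for all }p\ge1\text{ and }i\ne i'.
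\end{equation}
Only finitely many radii are excluded.

Join the $m$-th ball of each family by arcs to the points of $P_m$, and join any two balls of the same family by an arc. In three dimensions these finitely many arcs can be taken smooth, pairwise disjoint, normal to the spheres at their endpoints, and otherwise contained in $\mathcal A_1$ outside the balls. Thicken them to thin tubes, cut each tube between two balls by a flat disc, and round off the edges. We obtain disjoint smooth connected open sets $\Omega_m\subset\mathcal A_1$, the \emph{cavities}, each containing its ball. The boundary of $\Omega_m$ coincides with $\Gamma$ in a small open \emph{window} around each point of $P_m$. Two cavities of the same family lie on opposite sides of a common flat open window.

As the volume of the tubes tends to zero, the Dirichlet eigenvalues of $\Omega_m$ converge to those of its ball. Indeed, they are bounded above by those of the ball, and limits of eigenfunctions vanish a.e.\ outside it. We fix the tubes so thin that \eqref{generic} holds for every cavity.

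In a cavity of the $i$-th family put the constant potential $V_m=k_i^2-\lambda_1(\Omega_m)$. It is positive, since $\lambda_1(\Omega_m)\le\pi^2/r_*^2<k_1^2$. Then $k_i^2$ is the lowest eigenvalue of $-\Delta+V_m$ in $\Omega_m$, it is simple, and no other $k_{i'}^2$ is an eigenvalue. Let $\phi_m>0$ be the normalized eigenfunction, extended by zero. Put
\[
\mathcal S=\mathcal A_1\setminus\bigcup\overline{\Omega_m},\qquad \Sigma=\partial\mathcal A_1\cup\bigcup\partial\Omega_m ,
\]
where the unions run over all the families. Let $\psi_m$ be the inward normal derivative of $\phi_m$ on $\partial\Omega_m$, extended by zero to $\Sigma$. By Hopf's lemma it is positive on $\partial\Omega_m$.

\smallskip
\emph{Step 2: the parameters.} For each family, Lemma \ref{modellemma} provides a matrix $Z$ and functions $w_m$ compactly supported in the windows of $\Omega_m$ on $\Gamma$. We extend $w_m$ by zero to $\Sigma$. Define $a=w_m/\psi_m$ on these windows and $a=0$ on the rest of $\Sigma$. On each flat window, between $\Omega_m$ and $\Omega_{m'}$, choose a smooth compactly supported $b\ge0$ with $\int b\,\psi_m\psi_{m'}\,ds=-Z_{mm'}$. Set $b=0$ on the rest of $\Sigma$.

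The form $\int_{\Omega_m}(\nabla u\cdot\nabla\bar v-\lambda_1(\Omega_m)u\bar v)$ is coercive on $H_0^1(\Omega_m)\cap\phi_m^\perp$, where $\perp$ refers to $L^2$. Hence there is a unique real $\xi_m\in H^1(\Omega_m)\cap\phi_m^\perp$ with trace $w_m$ that is orthogonal to this space for this form. Let $e_m\in\R$ be the value of the form at $(\xi_m,\xi_m)$. Define $t_m$ and $s_m$ by
\begin{equation}\label{param}
t_m=\int_\Sigma a\,\psi_m^2\,ds,\qquad Z_{mm'}=(s_m+e_m)\,\delta_{mm'}-\int_\Sigma b\,\psi_m\psi_{m'}\,ds .
\end{equation}
For small $\gamma>0$ our wall structure is given by $\mathcal S$, $\Sigma$ and
\[
\sigma_\gamma=\gamma a+\gamma^2b,\qquad V^\gamma=V_m+\gamma t_m+\gamma^2s_m>0\ \text{ in }\Omega_m,\qquad V^\gamma=0\ \text{ elsewhere}.
\]

\smallskip
\emph{Step 3: an exact identity.} Fix $k=k_i$. From now on $m$ and $m'$ run over the $i$-th family only. Let $p_\gamma$ be the form \eqref{wall} of our structure and $\mathcal V_\gamma$ its domain. Put $p_*(u,v)=p(u,v)+\int V^0u\bar v$. Green's formula gives
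\begin{equation}\label{green}
p_*(\phi_m,v)=-\int_\Sigma\psi_m\bar v\,ds,\qquad p_*(v,\phi_m)=-\int_\Sigma\psi_mv\,ds,\qquad v\in\mathcal V.
\end{equation}
Choose real functions $\chi_m,\chi_m'\in\mathcal V$ that vanish in $\mathcal S$ and near $\partial B_{R'}$, and whose traces on $\Sigma$ are $a\psi_m$ and $b\psi_m$. They exist because these traces are smooth and compactly supported in the windows. Subtracting multiples of the $\phi_{m'}$, we make them orthogonal to every $\phi_{m'}$. For $c\in\C^{q+1}$ write $\phi_c=\sum c_m\phi_m$, and similarly $\psi_c$, $\chi_c$ and $\chi_c'$. Every $u\in\mathcal V_\gamma$ has a unique representation
\[
u=\gamma^{-1}\phi_c+\tilde u,\qquad \tilde u=\chi_c+\gamma\chi_c'+r,\qquad r\in\mathcal V_\gamma,\quad r\perp\phi_m\ \text{ for all }m.
\]
On $\Sigma$ we have $u=\tilde u=\gamma^{-1}\sigma_\gamma\psi_c+r$. Let $v\in\mathcal V_\gamma$ have the components $c'$, $\tilde v$ and $r'$, and put
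\[
I_1=\gamma^{-2}\int_\Sigma\sigma_\gamma\psi_c\overline{\psi_{c'}}\,ds,\qquad I_2=\gamma^{-1}\int_\Sigma\big(\psi_c\overline{r'}+r\,\overline{\psi_{c'}}\big)\,ds .
\]
The three parts of $p_\gamma(u,v)$ are
\begin{align*}
p_*(u,v)&=p_*(\tilde u,\tilde v)-2I_1-I_2,\\
\int_\Sigma\frac{u\bar v}{\sigma_\gamma}\,ds&=I_1+I_2+\int_\Sigma\frac{r\,\overline{r'}}{\sigma_\gamma}\,ds,\\
\int(V^\gamma-V^0)u\bar v&=\sum_m(\gamma^{-1}t_m+s_m)\,c_m\overline{c_m'}+\int(V^\gamma-V^0)\tilde u\,\overline{\tilde v}.
\end{align*}
The first line follows from \eqref{green}. The third uses that $V^\gamma-V^0$ is constant in each cavity and that $\tilde u,\tilde v\perp\phi_m$. Each window on $\Gamma$ belongs to a single cavity, so $\int_\Sigma a\psi_m\psi_{m'}\,ds=t_m\delta_{mm'}$. Therefore the terms of order $\gamma^{-1}$ cancel in the sum, and \eqref{param} gives
\begin{equation}\label{exact}
p_\gamma(u,v)=p_*(\tilde u,\tilde v)+\sum_{m,m'}(Z_{mm'}-e_m\delta_{mm'})\,c_m\overline{c'_{m'}}+\int_\Sigma\frac{r\,\overline{r'}}{\sigma_\gamma}\,ds+\int(V^\gamma-V^0)\tilde u\,\overline{\tilde v}.
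\end{equation}

\smallskip
\emph{Step 4: the limit $\gamma\to0$.} We apply Lemma \ref{stab} in the variables $(c,r)\in\mathcal X=\C^{q+1}\times\mathcal V$. The norms are given by $|c|^2+\|r\|_{H^1}^2+\int_\Sigma|r|^2/\sigma_\gamma$, and $\mathcal K$ is the embedding in $\C^{q+1}\times L^2$. Inequality \eqref{garding} follows from \eqref{exact}. The space $X_\infty$ consists of the pairs for which $r$ vanishes in $\mathcal S$ and on $\Sigma$ and is orthogonal to all $\phi_m$. The form $p_\infty$ is the sum of the first two terms in \eqref{exact}, with $\tilde u=\chi_c+r$. Condition (a) holds because $\sigma_\gamma\le C\gamma$. Condition (b) holds with constant test sequences, for which the wall term in \eqref{exact} vanishes.

It remains to identify the limit problem. There $\tilde u=\sum c_mw_m$ on $\Sigma$. We first test with $c'=0$, one region at a time. In $B_{R_1}$ and in the cavities of the other families, $\tilde u$ solves a homogeneous Dirichlet problem at a nonresonant frequency, so it vanishes. In $\Omega_m$ we get $\tilde u=c_m\xi_m$. This cavity contributes $e_mc_m\overline{c_m'}$ to $p_*(\tilde u,\tilde v)$, which cancels the term $-e_mc_m\overline{c_m'}$ in \eqref{exact}. Outside $B_R$, $\tilde u$ solves the Helmholtz equation with the given condition on $\partial B_{R'}$. Testing with general $c'$ and integrating by parts outside $B_R$ now yields
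\[
-\int_\Gamma w_m\,\partial_r\tilde u\,ds+(Zc)_m=0 .
\]
So the limit problem is \eqref{model}, and it is nondegenerate by Lemma \ref{modellemma}.

On $\partial B_{R'}$ we have $u=r$. Hence Lemma \ref{stab} and \eqref{SG} show that $p_\gamma$ is nondegenerate for small $\gamma$ and that its scattering matrix converges in trace norm to that of \eqref{model}. The wall structure is the same for all $i$, so we may fix one $\gamma$ that works at all the frequencies. \hfill$\Box$

\medskip
A maximal packing of the middle half of the shell gives the following count. If $40/k_1\le\tau\le R/2$, then $\mathcal A$ contains at least
\begin{equation}\label{count}
c_0\,k_1^3R^2\tau
\end{equation}
disjoint closed balls of radius $4/k_1$, where $c_0>0$ is an absolute constant.

\medskip
{\bf Proof of Theorem \ref{T1}.} Let $\tau=C_0Nk_N^2/k_1^3$ and $L=\lceil8k_NR\rceil$, where $C_0$ is a large absolute constant. By \eqref{count}, Theorem \ref{synth} applies for all large $R$. Write $S_i=e^{\ii A_i}$, using the logarithm with argument in $(-\pi,\pi]$. Then $A_i$ is real, symmetric and of trace class. Let $\Pi_L$ be the projection onto $\mathcal Y_L$, and let $U_i$ be the restriction of $e^{\ii\Pi_LA_i\Pi_L}$ to $\mathcal Y_L$. By \eqref{phase},
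\[
\big\|S_i-U_i\oplus S_R^0(k_i)|_{\mathcal Y_L^\perp}\big\|_1\le\|A_i-\Pi_LA_i\Pi_L\|_1+\sum_{\ell>L}(2\ell+1)(e/8)^{2\ell}.
\]
The right-hand side tends to zero as $R\to\infty$, and Theorem \ref{synth} completes the proof. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{C1}.} We use the standard description of time-dependent scattering \cite{LP}. A free wave with positive frequencies is a superposition over $k$ of the incident fields with amplitudes $\alpha(k)$, and its energy is a fixed multiple of $\int\|\alpha(k)\|^2dk$. The outgoing wave is the free wave with amplitudes $S(k)\alpha(k)$. Negative frequencies are obtained by conjugation. Apply Theorem \ref{T1} with $S_i=S_{\mathcal O'}(k_i)$. Scattering matrices are norm continuous in $k$, so $\|S_{\mathcal O,D}(k)-S_{\mathcal O'}(k)\|\le\eta$ in a neighborhood of each $k_i$. \hfill$\Box$

\section{Application to cloaking: the thickness of the coating}\label{S4}

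In this section we prove Theorem \ref{T2}. Put $x=kR$ and $y=k\tau$.

\medskip
{\bf Proof of (i).} By \eqref{count}, Theorem \ref{synth} applies with $N=1$, $U_1=I$ and $L=\lfloor c_1x\sqrt y\rfloor$, where $c_1$ is a small absolute constant. For large $y_0$ we have $L/(ex)\ge y^{1/4}$. By \eqref{phase}, there are clusters with
\[
\|S_{\mathcal O,D}(k)-I\|_1\le2\sum_{\ell>L}(2\ell+1)\,y^{-\ell/2}\le e^{-c\Theta}.\tag*{$\Box$}
\]

{\bf Proof of (ii).} Let $R_0=R-\tau$, $S=S_{\mathcal O,D}(k)$ and $S^0=S^0_{R_0}$. For a given $\alpha$, let $u$ and $v$ be the total fields with and without the holes, where $u$ is extended by zero to $D$. The difference $w=u-v$ depends linearly on $\alpha$, vanishes on $\partial B_{R_0}$, and is outgoing with coefficients $(S-S^0)\alpha$. Write $q(u,v)=\int_{\mathcal A}(\nabla u\cdot\nabla\bar v-k^2u\bar v)$. Integration by parts gives
\[
q(u,u)=\int_\Gamma\bar u\,\partial_ru,\qquad q(v,v)=\int_\Gamma\bar v\,\partial_rv,\qquad q(v,u)=\int_\Gamma\bar u\,\partial_rv .
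\]
The last identity holds because $u$ is an admissible test function for the problem without holes. Since $q(v,v)$ is real, we obtain
\[
q(w,w)-\int_\Gamma\bar w\,\partial_rw=\int_\Gamma\big(\bar v\,\partial_rw-w\,\partial_r\bar v\big)=\frac{2\ii}{k}\big\langle(S-S^0)\alpha,S^0\alpha\big\rangle .
\]
The second equality comes from \eqref{partial} and the Wronskian, and the inner product is linear in its first argument. Take real parts, expand $w$ in spherical harmonics and use $\Re\Lambda_R\le-1/R$. This gives
\begin{equation}\label{mono}
-\frac2k\Im\langle S\alpha,S^0\alpha\rangle\ge\sum_\nu\int_{R_0}^R\Big(|(rw_\nu)'|^2+\Big(\frac{\ell(\ell+1)}{r^2}-k^2\Big)|rw_\nu|^2\Big)dr .
\end{equation}

The terms with $\ell\ge x$ are nonnegative, and there are at most $(x+1)^2$ other terms. Consider $-d^2/dr^2$ on $(R_0,R)$, with the Dirichlet condition at $R_0$ and the Neumann condition at $R$. It has at most $y/\pi+1$ eigenvalues below $k^2$. A term in \eqref{mono} is nonnegative if $rw_\nu$ is orthogonal to the corresponding eigenfunctions. Thus at most $(x+1)^2(y/\pi+1)$ linear conditions on $\alpha$ ensure that $\Im\langle S\alpha,S^0\alpha\rangle\le0$.

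Let $L=\lceil x\sqrt y\rceil$. The harmonics with $L<\ell\le2L$ span a space of dimension greater than $3x^2y$. For large $y_0$ this exceeds the number of conditions, so some unit vector $\alpha$ in this space satisfies all of them. For this vector,
\[
\|S-I\|\ge\Im\langle\alpha-S\alpha,S^0\alpha\rangle\ge\Im\langle\alpha,S^0\alpha\rangle\ge\min_{L<\ell\le2L}\sin2\vartheta_\ell(kR_0).
\]
Since $x/2\le kR_0\le x$, \eqref{phase} gives $(x/12L)^{4L}\le\vartheta_\ell(kR_0)\le1/2$ in this range. Hence $\|S-I\|\ge(x/12L)^{4L}\ge e^{-C\Theta}$. \hfill$\Box$

\section{Frequency bands and the equivalent mass density}\label{S5}

In this section we prove Theorem \ref{T3}. Let $f(k,\omega)$ be the far field, in the forward direction $\omega$, generated by the plane wave $e^{\ii k\omega\cdot x}$. Define
\[
g(k)=\frac1k\int_{\mathbb S^2}f(k,\omega)\,d\omega,\qquad\text{so that}\qquad \tr(S(k)-I)=\frac{\ii k^2}{2\pi}\,g(k)\quad\text{for }k>0.
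\]
We use the following standard consequences of analytic Fredholm theory \cite{LP,CK}. The function $f$ extends meromorphically to $k\in\C$ and has no poles in $\Im k\ge0$. For an object with $K=\emptyset$ it vanishes at $k=0$, because constants solve the static equation. Capacitance is normalized as in \cite{SWY}, so that a ball of radius $r$ has capacitance $4\pi r$.

\begin{lemma}\label{herglotz}
For a smooth compact sound-soft obstacle $D$ with connected complement,
\[
\Im g_D(k)\ge\frac{\Im k}{|k|^2}\,\capa D\quad(\Im k>0),\qquad
|g_D(\ii\kappa)|\le\frac{\capa D}{\kappa\,(1-\kappa\capa D/2\pi)}\quad\Big(0<\kappa<\frac{2\pi}{\capa D}\Big).
\]
\end{lemma}

{\bf Proof.} Let $\Im k>0$. Let $u$ be the total field, extended by zero to $D$, and put $v=1-e^{-\ii k\omega\cdot x}u$. Let $\nu$ be the measure on $\partial D$ with density $e^{-\ii k\omega\cdot x}$ times the normal derivative of $u$, the normal pointing out of $D$. Green's representation formula gives
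\[
v=G*\nu,\qquad G(x)=\frac{e^{\ii k(|x|-\omega\cdot x)}}{4\pi|x|},\qquad 4\pi f(k,\omega)=-\int d\nu ,
\]
and $v=1$ on $D$. The function $G$ is the decaying fundamental solution of $-\Delta-2\ii k\,\omega\cdot\nabla$. Its Fourier transform is $(|\xi|^2+2k\,\omega\cdot\xi)^{-1}$, which is bounded in modulus by $C_k(|\xi|^2+|\omega\cdot\xi|)^{-1}$. As $\nu$ has compact support and belongs to $H^{-1}$, the next integral converges absolutely, and
\[
\int d\nu=\int\bar v\,d\nu=\frac1{(2\pi)^3}\int|\hat v|^2\,\big(|\xi|^2+2k\,\omega\cdot\xi\big)\,d\xi .
\]
Divide by $-k$ and take imaginary parts. We get $\Im(4\pi f/k)=|k|^{-2}\Im k\,\|\nabla v\|_{L^2}^2$. Since $v=1$ on $D$ and $v$ decays, $\|\nabla v\|_{L^2}^2\ge\capa D$. Averaging over $\omega$ proves the first inequality.

For $k=\ii\kappa$ the maximum principle gives $u\ge0$, hence $\nu\ge0$. Moreover $G(x)\ge\frac1{4\pi|x|}-\frac{\kappa}{2\pi}$. Integrate the identity $G*\nu=1$ against the equilibrium measure of $D$, which has mass $\capa D$ and Newtonian potential $1$ on $D$. This yields
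\[
\capa D\ge\Big(1-\frac{\kappa\capa D}{2\pi}\Big)\int d\nu ,
\]
and the second inequality follows. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{T3}.} Write $g_j=g_{D_j}$. By assumption, $g_j\to g_{\mathcal O}$ pointwise on $E$. By Lemma \ref{herglotz}, the functions $\Phi_j=(g_j-\ii)/(g_j+\ii)$ are holomorphic and bounded by $1$ in the upper half-plane. Let $\Phi$ be the limit of any subsequence that converges weak-$*$ in $H^\infty$. By dominated convergence, its boundary values agree a.e.\ on $E$ with the meromorphic function $\Phi_{\mathcal O}=(g_{\mathcal O}-\ii)/(g_{\mathcal O}+\ii)$. The Luzin--Privalov theorem \cite{Pr} states that a meromorphic function in the half-plane with zero nontangential limits on a set of positive measure vanishes identically. Hence $\Phi=\Phi_{\mathcal O}$. Weak-$*$ convergence implies pointwise convergence in the half-plane, so $g_j(\ii\kappa)\to g_{\mathcal O}(\ii\kappa)$ for every $\kappa>0$.

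The first inequality of Lemma \ref{herglotz} now gives
\[
\limsup_{j\to\infty}\capa D_j\le\kappa\,|g_{\mathcal O}(\ii\kappa)|\le\int_{\mathbb S^2}|f_{\mathcal O}(\ii\kappa,\omega)|\,d\omega .
\]
The right-hand side tends to zero as $\kappa\to0$. Thus $\capa D_j\to0$. The second inequality then shows that $g_{\mathcal O}(\ii\kappa)=0$ for all $\kappa>0$, so $g_{\mathcal O}\equiv0$. For real $k$, unitarity gives
\[
\|S_{\mathcal O}(k)-I\|_{\mathrm{HS}}^2=-2\Re\tr\big(S_{\mathcal O}(k)-I\big)=0,
\]
which proves the theorem. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{ACKS} B. Ahmad, D.P. Challa, M. Kirane, M. Sini, The equivalent refraction index for the acoustic scattering by many small obstacles: with error estimates, J. Math. Anal. Appl., 424 (2015), 563--583.
\bibitem{AG} A. Albicker, R. Griesmaier, Monotonicity in inverse obstacle scattering on unbounded domains, Inverse Problems, 36 (2020), 085014.
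\bibitem{BLG} A. Bernland, A. Luger, M. Gustafsson, Sum rules and constraints on passive systems, J. Phys. A, 44 (2011), 145205.
\bibitem{BCN} A.-S. Bonnet-Ben Dhia, L. Chesnel, S.A. Nazarov, Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions, Inverse Problems, 31 (2015), 045006.
\bibitem{CES} M. Camar-Eddine, P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, Math. Models Methods Appl. Sci., 12 (2002), 1153--1176.
\bibitem{CM} M. Cassier, G.W. Milton, Bounds on Herglotz functions and fundamental limits of broadband passive quasistatic cloaking, J. Math. Phys., 58 (2017), 071504.
\bibitem{CHN} L. Chesnel, J. Heleine, S.A. Nazarov, Acoustic passive cloaking using thin outer resonators, Z. Angew. Math. Phys., 73 (2022), 98.
\bibitem{CN} L. Chesnel, S.A. Nazarov, Team organization may help swarms of flies to become invisible in closed waveguides, Inverse Probl. Imaging, 10 (2016), 977--1006.
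\bibitem{CiM} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, in: Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar II, Pitman, 1982, 98--138.
\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, Ann. Sci. \'Ecole Norm. Sup., 20 (1987), 599--615.
\bibitem{CK} D. Colton, R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 4th ed., Springer, 2019.
\bibitem{DMM} G. Dal Maso, U. Mosco, Wiener's criterion and $\Gamma$-convergence, Appl. Math. Optim., 15 (1987), 15--63.
\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas, G. Uhlmann, Approximate quantum and acoustic cloaking, J. Spectr. Theory, 1 (2011), 27--80.
\bibitem{HPS} B. Harrach, V. Pohjola, M. Salo, Monotonicity and local uniqueness for the Helmholtz equation, Anal. PDE, 12 (2019), 1741--1771.
\bibitem{KS1} M. Kachanovska, A. Savchuk, Asymptotic models for time-domain scattering by small particles of arbitrary shapes, arXiv:2511.11103.
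\bibitem{KS2} M. Kachanovska, A. Savchuk, What does it mean for a 3D star-shaped scatterer to be small in the time domain?, arXiv:2512.15629.
\bibitem{KOVW} R.V. Kohn, D. Onofrei, M.S. Vogelius, M.I. Weinstein, Cloaking via change of variables for the Helmholtz equation, Comm. Pure Appl. Math., 63 (2010), 973--1016.
\bibitem{LP} P.D. Lax, R.S. Phillips, Scattering Theory, revised ed., Academic Press, 1989.
\bibitem{MW} C. Mahaux, H.A. Weidenm\"uller, Shell-Model Approach to Nuclear Reactions, North-Holland, 1969.
\bibitem{MK} V.A. Marchenko, E.Y. Khruslov, Homogenization of Partial Differential Equations, Birkh\"auser, 2006.
\bibitem{Mi1} D.A.B. Miller, On perfect cloaking, Opt. Express, 14 (2006), 12457--12466.
\bibitem{Mi2} D.A.B. Miller, Why optics needs thickness, Science, 379 (2023), 41--45.
\bibitem{MS} G.W. Milton, P. Seppecher, Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency, Proc. R. Soc. A, 464 (2008), 967--986.
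\bibitem{NV} H.-M. Nguyen, M.S. Vogelius, Approximate cloaking for the full wave equation via change of variables, SIAM J. Math. Anal., 44 (2012), 1894--1924.
\bibitem{DLMF} F.W.J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.
\bibitem{Pr} I.I. Privalov, Randeigenschaften analytischer Funktionen, Deutscher Verlag der Wissenschaften, 1956.
\bibitem{Ramm} A.G. Ramm, Distribution of particles which produces a ``smart'' material, J. Stat. Phys., 127 (2007), 915--934.
\bibitem{SWY} M. Sini, H. Wang, Q. Yao, Analysis of the acoustic waves reflected by a cluster of small holes in the time-domain and the equivalent mass density, arXiv:2002.06152.
\end{thebibliography}
\end{document}
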